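\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\PP{{\mathbb P}}
\def\Am{\mathbb{A}_m}
\def\DetAmt{\mathbb{A}(2t,m)}
\def\CAtm{C_{\mathbf{A}}(2t,m)}
\def\DetVar{\mathbf{Det_A}(2t,m)}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The Weight Hierarchy of Skew Determinantal Codes]{The Weight Hierarchy of Codes Associated to Skew-symmetric Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all generalized Hamming weights of the codes associated to varieties of skew-symmetric matrices of bounded rank, over every finite field. Each of them is the smaller of two explicit expressions. The same method gives all generalized Hamming weights of determinantal codes and proves the conjecture of Hansen, Johnsen and Ranestad that those of Grassmann codes are computed by Schubert unions.
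\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $C\subset\Fq^n$ be a linear code of dimension $k$. For $1\le r\le k$, the $r^{\rm th}$ \emph{generalized Hamming weight}, or \emph{higher weight}, $d_r(C)$ is the least size of the support of an $r$-dimensional subcode of $C$, see \cite{Wei}. Thus $d_1(C)$ is the minimum distance. The whole sequence is called the weight hierarchy of $C$. Suppose that the columns of a generator matrix of $C$ represent the $\Fq$-rational points of a variety in $\PP^{k-1}$. An $r$-dimensional subcode is then an $r$-dimensional space of linear forms, and its support consists of the points where these forms do not all vanish. Hence $n-d_r(C)$ is the largest number of $\Fq$-rational points on a section of the variety by a linear space of codimension $r$, see \cite{TVN}.

This number is known for few families of varieties. For Grassmann codes, Nogin \cite{N} found the first several higher weights. Hansen, Johnsen and Ranestad \cite{HJR} conjectured that in every codimension some optimal section of the Grassmannian $G(\ell,m)$ is a union of Schubert varieties. For $\ell=2$ this was confirmed by Ghorpade, Johnsen, Patil and Pillai \cite{GJPP}, building on the thesis of Patil, and for large $q$ the search was reduced to two explicit unions, see \cite{HJR,GJPP}. For the determinantal codes of \cite{BGH}, Beelen and Ghorpade \cite{BG} obtained some initial and terminal higher weights, while the case of rank one matrices is covered by the theorem of Schaathun \cite{Sch} on product codes. The skew determinantal code $\CAtm$ comes from the variety $\DetVar$ of skew-symmetric $m\times m$ matrices of rank at most $2t$. It was introduced by Beelen and Singh \cite{BS}, whose main theorem gives its minimum distance for odd $q$. The weights of single codewords can also be expressed through the eigenvalues of the association scheme in \cite{DG}, and such an approach was used for symmetric matrices in \cite{BJS}. For $t=1$ the code $\CAtm$ is the Grassmann code of $G(2,m)$ and for $t=\lfloor m/2\rfloor$ it is a simplex code. For the values of $t$ in between, we know of no earlier determination of the weight hierarchy.

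In this article we compute $d_r(\CAtm)$ for all $q$, $m$, $t$ and $r$ (Theorem \ref{thm:main}). The case where $r=1$ and $q$ is odd is the main theorem of \cite{BS}. We show that an optimal section is always obtained by listing the entries above the diagonal, either row by row or column by column, and setting the last $r$ of them equal to zero. With little extra work we obtain the weight hierarchy of all determinantal codes (Theorem \ref{thm:det}) and the conjecture of \cite{HJR} for every $\ell$ (Theorem \ref{thm:grass}).

The proof has two steps. First, an arbitrary linear space is degenerated to a coordinate subspace indexed by a shifted graph. The degenerations are known: they are linear versions of the shifts of \cite{EKR}, as in the work of Bulavka, Gandini and Woodroofe \cite{BGW}. Related reductions were used in \cite{HJR} to maximize the dimension of a section and in \cite{Me} to study spaces of matrices of bounded rank. Our observation is that, for the varieties considered here, these degenerations never decrease the number of rational points. Second, we optimize over shifted graphs. The outcome is a $q$-analogue of the theorem of Keough and Radcliffe \cite{KR} that the lex graph or the colex graph has the fewest matchings, and it was suggested by that theorem and by \cite{GJPP}. The same two graphs appear already in \cite{AK}.

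\section{Preliminaries: Skew-symmetric Matrices and Coordinate Subspaces}

We follow the notation of \cite{BS}. In every characteristic, a square matrix $A$ is called \emph{skew-symmetric} if $A^T=-A$ and its diagonal vanishes. Such a matrix has even rank. We write $\Am$ for the space of skew-symmetric $m\times m$ matrices over $\Fq$ and $\DetAmt$ for the set of those of rank at most $2t$. For $i,m\ge0$, the number of matrices of rank $2i$ in $\Am$ is
\[
n_a(2i,m)=q^{i(i-1)}\,\frac{\prod_{j=0}^{2i-1}(q^{m-j}-1)}{\prod_{j=1}^{i}(q^{2j}-1)},
\]
see for instance \cite{DG}. In particular $n_a(0,m)=1$, and $n_a(2i,m)=0$ if $2i>m$. We put $N_a(2t,m):=|\DetAmt|=\sum_{i=0}^t n_a(2i,m)$. We also need the number of $u\times n$ matrices of rank $i$, which is
\[
\mu_i(u,n)=\prod_{j=0}^{i-1}\frac{(q^u-q^j)(q^n-q^j)}{q^i-q^j}.
\]
The following standard fact underlies both steps of the proof.

\begin{lemma}\label{lem:border}
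Let $A\in\mathbb{A}_n$ and $v\in\Fq^n$. The rank of
$\left[\begin{smallmatrix}A&v\\-v^T&0\end{smallmatrix}\right]$
is $\rank(A)$ if $v$ lies in the column space of $A$, and $\rank(A)+2$ otherwise.
\end{lemma}

\begin{proof}
If $v=Ax$, then the matrix equals $[\,I\;\;x\,]^TA\,[\,I\;\;x\,]$, because $x^TAx=0$. Otherwise its rank exceeds $\rank(A)$, is at most $\rank(A)+2$, and is even.
\end{proof}

Let $V=\Fq^m$, with standard basis $e_1,\dots,e_m$, and let $1\le\ell\le m$. The space $\bigwedge^\ell V$ has the usual basis $e_S$, indexed by the $\ell$-subsets $S$ of $\{1,\dots,m\}$. For a family $G$ of such subsets, the \emph{coordinate subspace} $E_G$ is the span of the $e_S$ with $S\in G$. We identify $\Am$ with $\bigwedge^2V$ by sending $(a_{ij})$ to $\sum_{i<j}a_{ij}\,e_i\wedge e_j$. Then $g\in\GL(V)$ acts by $A\mapsto gAg^T$, which preserves the rank. For $\ell=2$ we regard $G$ as a graph on $\{1,\dots,m\}$, and $E_G$ consists of the skew-symmetric matrices supported on its edges.

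For a subspace $L\subset\Am$, define
\[
N_t(L):=|L\cap\DetAmt|.
\]
Let $1\le t\le\lfloor m/2\rfloor$. The code $\CAtm$ is obtained by evaluating the linear forms on $\Am$ at representatives of the $\Fq$-rational points of $\DetVar\subset\PP(\Am)$. It has length $(N_a(2t,m)-1)/(q-1)$. Its dimension is $\binom m2$, since the matrices of rank $2$ span $\Am$. The description of higher weights in the introduction becomes
\begin{equation}\label{eq:dr}
d_r(\CAtm)=\frac{N_a(2t,m)-\max_L N_t(L)}{q-1},
\end{equation}
where $L$ runs over the subspaces of $\Am$ of dimension $\binom m2-r$.

For $0\le s\le\binom m2$, the \emph{lex graph} $\mathcal L_s$ and the \emph{colex graph} $\mathcal C_s$ consist of the first $s$ edges in the lists
\[
\{1,2\},\{1,3\},\dots,\{1,m\},\{2,3\},\dots
\quad\text{and}\quad
\{1,2\},\{1,3\},\{2,3\},\{1,4\},\{2,4\},\dots
\]
respectively. Write
\begin{equation}\label{eq:s}
s=\binom m2-\binom n2+k=\binom b2+j,
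\end{equation}
where $2\le n\le m$, $0\le k\le n-1$, $1\le b\le m-1$ and $0\le j\le b$. If there are two such representations, either may be used. In $\mathcal L_s$ there are $m-n$ vertices adjacent to all others, and the edges among the remaining $n$ vertices form a star with $k$ edges. The graph $\mathcal C_s$ consists of a complete graph on $b$ vertices, one more vertex adjacent to $j$ of these, and isolated vertices. We put
\[
\Lex_t(s):=N_t(E_{\mathcal L_s})\quad\text{and}\quad \Col_t(s):=N_t(E_{\mathcal C_s}).
\]

\begin{lemma}\label{lem:count}
Let $t\ge1$, write $s$ as in equation \eqref{eq:s} and put $u=m-n$. Then
\begin{align}
\Col_t(s)&=N_a(2t,b)+(q^j-1)\,q^{b-1}N_a(2t-2,b-1),\label{eq:col}\\
\Lex_t(s)&=R_t(u,n)+(q^k-1)\,q^{2u}R_{t-1}(u,n-2),\label{eq:lex}
\end{align}
where
\[
R_t(u,n):=\sum_{i=0}^{\min\{t,u,n\}}\mu_i(u,n)\,q^{\binom u2-\binom{u-i}2}N_a(2t-2i,u-i).
\]
\end{lemma}

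\begin{proof}
Apart from zero rows and columns, the elements of $E_{\mathcal C_s}$ are the matrices of Lemma \ref{lem:border} with $A\in\mathbb A_b$ arbitrary and $v$ in a fixed space of dimension $j$. The vector $v=0$ contributes $N_a(2t,b)$. For each of the $q^j-1$ other vectors we may change basis so that $v=e_b$. The rank is then $2$ plus the rank of $A$ with its last row and column deleted, and the $b-1$ deleted entries above the diagonal are free. This gives equation \eqref{eq:col}.

The elements of $E_{\mathcal L_s}$ are the matrices
\[
M=\begin{bmatrix}A&B\\-B^T&C\end{bmatrix},
\]
where $A\in\mathbb A_u$ and the $u\times n$ matrix $B$ are arbitrary, and $C\in\mathbb A_n$ is supported on a star with $k$ edges. Suppose that $C=0$ and fix $B$ of rank $i$. After changing bases we have $B=\left[\begin{smallmatrix}I_i&0\\0&0\end{smallmatrix}\right]$. Then $\rank(M)$ is $2i$ plus the rank of the lower right $(u-i)\times(u-i)$ block of $A$. Hence $C=0$ contributes $R_t(u,n)$.

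Each of the $q^k-1$ nonzero matrices $C$ has rank $2$. After changing basis we have $C=\left[\begin{smallmatrix}0&0\\0&J\end{smallmatrix}\right]$ with $J\in\mathbb A_2$ invertible. Write $B=[\,B_1\;\,B_2\,]$, where $B_2$ has two columns. Taking the Schur complement of $J$ gives
\[
\rank(M)=2+\rank\begin{bmatrix}A+B_2J^{-1}B_2^T&B_1\\-B_1^T&0\end{bmatrix}.
\]
For each of the $q^{2u}$ choices of $B_2$, the upper left block runs over $\mathbb A_u$ as $A$ does. So each nonzero $C$ contributes $q^{2u}R_{t-1}(u,n-2)$, and equation \eqref{eq:lex} follows.
\end{proof}

\section{Linear Sections of the Determinantal Variety $\DetVar$}

In this section we show that the maximum in equation \eqref{eq:dr} is attained by $E_{\mathcal L_s}$ or $E_{\mathcal C_s}$. We carry out the first step in an arbitrary exterior power, since this will be useful in Section \ref{sec:other}.

Let $H\subset V$ be the span of $e_1,\dots,e_{m-1}$. We call a set $X\subset\bigwedge^\ell V$ \emph{linearly fibred} if it is invariant under $\GL(V)$ and, for every nonzero $\alpha\in\bigwedge^\ell H$, the set
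\[
\{\beta\in\textstyle\bigwedge^{\ell-1}H\,:\,\alpha+\beta\wedge e_m\in X\}
\]
is either empty or a linear subspace. The set $\DetAmt$ is linearly fibred. Indeed, by Lemma \ref{lem:border} the set above is $H$, the column space of $\alpha$, or empty, according as the rank of $\alpha$ is less than, equal to, or greater than $2t$.

Let $p:V\to V$ be a projection onto a hyperplane and let $\pi=\bigwedge^\ell p$ be the induced projection of $\bigwedge^\ell V$. For a subspace $L\subset\bigwedge^\ell V$, define
\[
\sigma_p(L):=\pi(L)\oplus(L\cap\ker\pi).
\]
This subspace is $\pi$-invariant and has the same dimension as $L$. It equals $L$ if $L$ is $\pi$-invariant.

\begin{lemma}\label{lem:compress}
If $X$ is linearly fibred, then $|X\cap L|\le|X\cap\sigma_p(L)|$.
\end{lemma}

\begin{proof}
As $X$ is invariant under $\GL(V)$, we may assume that $p$ has image $H$ and that $p(e_m)=0$. Then $\ker\pi=(\bigwedge^{\ell-1}H)\wedge e_m$. Put $K=L\cap\ker\pi$. The map $\pi$ sends both $L$ and $\sigma_p(L)$ onto $\pi(L)$, and we compare the two fibers over each $\alpha\in\pi(L)$.

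For $\alpha=0$ both fibers equal $K$. For $\alpha\ne0$, the fiber in $\sigma_p(L)$ is $\alpha+K$ and the fiber in $L$ is $\alpha+\gamma+K$ for some $\gamma\in\ker\pi$. By assumption, $T=\{\delta\in\ker\pi:\alpha+\delta\in X\}$ is empty or a subspace. Therefore $(\gamma+K)\cap T$ is empty or a coset of $K\cap T$, and $|(\gamma+K)\cap T|\le|K\cap T|$. Summing over $\alpha$ proves the lemma.
\end{proof}

A family $G$ of $\ell$-subsets is \emph{shifted} if $(S\setminus\{j\})\cup\{i\}\in G$ whenever $S\in G$, $j\in S$, $i\notin S$ and $i<j$.

\begin{theorem}\label{thm:shift}
Let $X\subset\bigwedge^\ell V$ be linearly fibred and let $L\subset\bigwedge^\ell V$ be a subspace. There is a shifted family $G$ with $|G|=\dim L$ and $|X\cap L|\le|X\cap E_G|$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compress}, it suffices to turn $L$ into such a space $E_G$ by operations $\sigma_p$.

Let $p_i$ send $e_i$ to $0$ and fix the other basis vectors, and let $\pi_i=\bigwedge^\ell p_i$. The maps $\pi_1,\dots,\pi_m$ commute. Hence $\sigma_{p_i}$ takes $\pi_j$-invariant subspaces to $\pi_j$-invariant subspaces. After applying $\sigma_{p_1},\dots,\sigma_{p_m}$ in turn, we therefore have a subspace invariant under every $\pi_i$. Since $\prod_{i\notin S}\pi_i$ is the coordinate projection onto $\langle e_S\rangle$, this subspace equals $E_G$ for some family $G$.

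For $i<j$, let $p_{ij}$ send $e_j$ to $e_i$ and fix the other basis vectors. This is again a projection onto a hyperplane. The space $\bigwedge^\ell V$ is the direct sum of the lines $\langle e_S\rangle$, where $S$ contains both or neither of $i$ and $j$, and the planes $\langle e_i\wedge e_T,e_j\wedge e_T\rangle$, where $|T|=\ell-1$ and $i,j\notin T$. These summands are invariant under $\bigwedge^\ell p_{ij}$, and $E_G$ is the sum of its intersections with them. The only intersections that are not invariant are lines $\langle e_j\wedge e_T\rangle$, and $\sigma_{p_{ij}}$ replaces such a line by $\langle e_i\wedge e_T\rangle$. Thus $\sigma_{p_{ij}}(E_G)=E_{G'}$, where $G'$ arises from $G$ by replacing $T\cup\{j\}$ by $T\cup\{i\}$ whenever the first set is in $G$ and the second is not. If $G$ is not shifted, then for suitable $i<j$ this strictly decreases $\sum_{S\in G}\sum_{x\in S}x$. After finitely many such steps the family is shifted.
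\end{proof}

We return to $\ell=2$. To a word $w=w_1\cdots w_m$ in two letters $U$ and $D$ we associate the graph $G(w)$ in which $\{i,j\}$, with $i<j$, is an edge if and only if $w_j=U$. This graph does not depend on the first letter of $w$. Its number of edges is
\[
s(w):=\sum_{j\,:\,w_j=U}(j-1).
\]
Every shifted graph $G$ is isomorphic to some $G(w)$. Indeed, if $\{1,m\}\in G$, then the vertex $1$ is adjacent to all others, and if not, then the vertex $m$ is isolated. Deleting that vertex leaves a shifted graph, and the claim follows by induction.

Choose a matrix in $E_{G(w)}$ uniformly at random and follow the nullity $\nu$ of its leading principal submatrices, starting with $\nu=0$ for the empty matrix. By Lemma \ref{lem:border}, a letter $D$ raises $\nu$ by one, whereas a letter $U$ raises it by one with probability $q^{-\nu}$ and lowers it by one otherwise. We therefore let the letters act on real functions on $\{0,1,2,\dots\}$ by
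\[
(Df)(\nu)=f(\nu+1),\qquad (Uf)(\nu)=q^{-\nu}f(\nu+1)+(1-q^{-\nu})f(\nu-1),
\]
where the last term is absent for $\nu=0$. A word acts as the product of its letters, and $(wf)(0)$ is the expected value of $f$ at the nullity of the whole matrix. If $f_t$ denotes the indicator function of $\{\nu:\nu\ge m-2t\}$, then
\begin{equation}\label{eq:markov}
N_t(E_{G(w)})=q^{s(w)}(wf_t)(0).
\end{equation}
For words of equal length, we write $w\preceq w'$ if $s(w)=s(w')$ and $(wf)(0)\le(w'f)(0)$ for every nondecreasing $f$. This relation is reflexive and transitive.

Put $(\Delta f)(\nu)=q^{-\nu-1}\bigl(f(\nu+2)-f(\nu)\bigr)$. The following properties are immediate from the definitions. The next two lemmas use nothing else about the operators.
\begin{enumerate}
\item[(P1)] $DU=1+\Delta$ and $UD=1+q\Delta$.
\item[(P2)] If $f\ge0$, then $Uf\ge0$ and $Df\ge0$.
\item[(P3)] If $f$ is nondecreasing, then $\Delta f\ge0$.
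\end{enumerate}

We view a word $w$ as a path that starts at height $0$ and goes up by one at each $U$ and down by one at each $D$. Let $\eta(w)$ be its final height. A step between the heights $h-1$ and $h$, in either direction, is said to have \emph{level} $h$. Let $c_h(w)$ be the number of steps of level $h$. The product formula below is a version of the factorization theorems of $q$-rook theory. See \cite{V} for the operator point of view and \cite{HR,CGR} for shifted boards and skew-symmetric matrices.

\begin{lemma}\label{lem:factor}
Let $w$ be a word of length $m$ and put $\eta=\eta(w)$. Let $w_0=U^\eta$ if $\eta\ge0$ and $w_0=D^{-\eta}$ if $\eta<0$. As operators,
\begin{equation}\label{eq:factor}
w\Delta=q^{\eta}\Delta w\qquad\text{and}\qquad
w=\Bigl(\prod_h(1+q^h\Delta)^{\lfloor c_h(w)/2\rfloor}\Bigr)w_0.
\end{equation}
Moreover,
\begin{equation}\label{eq:levels}
4s(w)=m^2+(2m-1)\eta-2\sum_h h\,c_h(w).
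\end{equation}
\end{lemma}

\begin{proof}
By (P1) we have $U\Delta=UDU-U=q\Delta U$ and $\Delta D=DUD-D=qD\Delta$. This gives the first identity. For any words $v,v'$ it follows that
\[
v\,DU\,v'=(1+q^{\eta(v)}\Delta)\,vv'\quad\text{and}\quad
v\,UD\,v'=(1+q^{\eta(v)+1}\Delta)\,vv'.
\]
In both cases the exponent of $q$ is the level of the two deleted steps, and the other steps keep their levels. Repeated deletion ends with $w_0$, which has at most one step of each level. This proves the second identity.

Finally, put $\epsilon_j=1$ if $w_j=U$ and $\epsilon_j=-1$ if $w_j=D$. The $j^{\rm th}$ step has level $\epsilon_1+\dots+\epsilon_{j-1}+(1+\epsilon_j)/2$. Hence
\[
\sum_h h\,c_h(w)=\frac m2+\Bigl(m-\frac12\Bigr)\eta-\sum_{j=1}^m(j-1)\epsilon_j.
\]
The last sum equals $2s(w)-\binom m2$, and equation \eqref{eq:levels} follows.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $w$ be a nonempty word with $\eta(w)\ge0$. There is a word $w'$ with $w\preceq w'$ and $\eta(w')=\eta(w)$ that has the form
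\[
D^xU^yD^z\quad\text{or}\quad D^xU^yDU^{y'}D^z,\qquad\text{with } x,z\ge0\text{ and }y,y'\ge1.
\]
If $\eta(w)\le0$, the same holds with $U$ and $D$ interchanged in these two forms.
\end{lemma}

\begin{proof}
Put $\eta=\eta(w)$. Among the words $w'$ with $w\preceq w'$ and $\eta(w')=\eta$, choose one for which $\sum_h h^2c_h(w')$ is largest.

Suppose that $\eta\ge0$. Let $-x$ and $\eta+z$ be the least and the greatest height reached by $w'$. Then $c_h(w')$ is odd for $0<h\le\eta$, it is even and positive for $-x<h\le0$ and for $\eta<h\le\eta+z$, and it is zero for all other $h$. In these three cases the word $D^xU^{x+\eta+z}D^z$ has one, two and zero steps of level $h$, respectively. Inserting a pair $DU$ directly after its upward step of level $h$ adds two steps of level $h$. By a number of such insertions we obtain a word with final height $\eta$ and the same numbers $c_h$ as $w'$. By Lemma \ref{lem:factor} it defines the same operator and has the same value of $s$, so we may take it to be $w'$. If at most one pair was inserted, then $w'$ has the required form.

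Assume that at least two pairs were inserted. Delete two of them, of levels $h\le h'$, and call the resulting word $v$. The path $v$ still visits all heights from $-x$ to $\eta+z$, and in particular $h-1$ and $h'$. Form $w''$ from $v$ by inserting $DU$ at a point of height $h-1$ and $UD$ at a point of height $h'$. The new pairs have levels $h-1$ and $h'+1$. Thus $\eta(w'')=\eta$, and $s(w'')=s(w')$ by equation \eqref{eq:levels}. By equation \eqref{eq:factor},
\begin{align*}
w''-w'&=\bigl[(1+q^{h-1}\Delta)(1+q^{h'+1}\Delta)-(1+q^h\Delta)(1+q^{h'}\Delta)\bigr]v\\
&=(q-1)(q^{h'}-q^{h-1})\,\Delta v\\
&=(q-1)(q^{h'}-q^{h-1})\,q^{-\eta}\,v\Delta.
\end{align*}
The scalar in the last line is positive, so (P2) and (P3) give $w'\preceq w''$. However, the sum of the squares of the levels has increased by $4(h'-h+1)>0$. This contradicts the choice of $w'$.

If $\eta\le0$, let $x$ be the greatest and $\eta-z$ the least height reached by $w'$. We start from $U^xD^{x-\eta+z}U^z$ and insert pairs $UD$ directly after downward steps to match the numbers $c_h(w')$. The construction of $w''$ in the previous paragraph again shows that at most one pair is inserted.
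\end{proof}

\begin{theorem}\label{thm:words}
Let $w$ be a word of length $m$ and put $s=s(w)$. For every $t$ we have
\[
N_t(E_{G(w)})\le\Col_t(s)\ \text{ if }\eta(w)\ge0,\qquad
N_t(E_{G(w)})\le\Lex_t(s)\ \text{ if }\eta(w)\le0.
\]
\end{theorem}

\begin{proof}
Suppose that $\eta(w)\ge0$. Among all words $w'$ with $w\preceq w'$, choose one with $\eta(w')$ as large as possible. Then $\eta(w')\ge0$, so we may assume that $w'$ has one of the two forms displayed in Lemma \ref{lem:normal}. Changing the first letter of $w'$ affects neither $s(w')$ nor the values $(w'f)(0)$, since $(Ug)(0)=g(1)=(Dg)(0)$ for every function $g$. If the first letter were $D$, this change would increase $\eta(w')$. Hence $x=0$, and $w'$ is $U^yD^z$ or $U^yDU^{y'}D^z$. Apart from isolated vertices, $G(w')$ is then a complete graph, or a complete graph on $y+y'$ vertices together with a vertex adjacent to $y'$ of them. So $G(w')$ is isomorphic to $\mathcal C_s$. As $f_t$ is nondecreasing, equation \eqref{eq:markov} gives the first inequality.

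If $\eta(w)\le0$, choose $w'$ with $\eta(w')$ as small as possible. In the same way we may assume that $w'$ is $D^yU^z$ or $D^yUD^{y'}U^z$. Now the last $z$ vertices of $G(w')$ are adjacent to all others, and the edges among the remaining vertices form a possibly empty star. So $G(w')$ is isomorphic to $\mathcal L_s$, and the second inequality follows.
\end{proof}

\begin{corollary}\label{cor:max}
For $0\le s\le\binom m2$, the largest number of matrices of rank at most $2t$ in an $s$-dimensional subspace of $\Am$ is $\max\{\Lex_t(s),\Col_t(s)\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:shift}, the maximum is attained by $E_G$ for a shifted graph $G$, and hence by some $E_{G(w)}$ with $s(w)=s$. Theorem \ref{thm:words} gives the upper bound. It is attained by $E_{\mathcal L_s}$ or $E_{\mathcal C_s}$.
\end{proof}

\section{Higher Weights of the Code $\CAtm$}

We can now prove the main result. It also tells which of the two graphs is optimal for roughly the first and the last quarter of the higher weights.

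\begin{theorem}\label{thm:main}
Let $q$ be any prime power, $1\le t\le\lfloor m/2\rfloor$ and $1\le r\le\binom m2$. Put $s=\binom m2-r$. Then
\[
d_r(\CAtm)=\frac{N_a(2t,m)-\max\{\Lex_t(s),\Col_t(s)\}}{q-1},
\]
where $\Col_t(s)$ and $\Lex_t(s)$ are given by equations \eqref{eq:col} and \eqref{eq:lex}. Moreover, with $\kappa=\binom{\lfloor m/2\rfloor+2}{2}$, the maximum equals $\Col_t(s)$ if $r<\kappa$ and equals $\Lex_t(s)$ if $s<\kappa$.
\end{theorem}

\begin{proof}
The formula follows from equation \eqref{eq:dr}, Corollary \ref{cor:max} and Lemma \ref{lem:count}. In the last statement we may assume that $s>0$, since $\Lex_t(0)=\Col_t(0)=1$.

Suppose that $s<\kappa$ and write $s=\binom b2+j$ with $0\le j<b$. Then $b\le m-1$ and $b\le\lfloor m/2\rfloor+1$. The graph $\mathcal C_s$ is isomorphic to the graph of the word $U^{b-j}DU^jD^{m-b-1}$. Changing the first letter to $D$ gives a word $w$ with the same graph and with $b-1\le m/2$ letters $U$. Thus $\eta(w)\le0$, and Theorem \ref{thm:words} yields $\Col_t(s)\le\Lex_t(s)$.

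If $r<\kappa$, write $r=\binom b2+j$ in the same way. Then $\mathcal L_s$ is isomorphic to the graph of $D^{b-j}UD^jU^{m-b-1}$. Changing the first letter to $U$ gives a word with $\eta\ge0$, so $\Lex_t(s)\le\Col_t(s)$.
\end{proof}

\begin{corollary}\label{cor:first}
For every prime power $q$ and $1\le r\le m-1$,
\[
d_r(\CAtm)=q^{2m-3-r}\,\frac{q^r-1}{q-1}\,N_a(2t-2,m-2).
\]
In particular, $\CAtm$ has minimum distance $q^{2m-4}N_a(2t-2,m-2)$ in every characteristic.
\end{corollary}

\begin{proof}
We have $m-1<\kappa$, because $2i<\binom{i+2}2$ for all $i\ge0$. Hence $(q-1)d_r=\Col_t\bigl(\binom m2\bigr)-\Col_t\bigl(\binom m2-r\bigr)$. Now apply equation \eqref{eq:col} with $b=m-1$, once for $j=m-1$ and once for $j=m-1-r$.
\end{proof}

\begin{remark}
For odd $q$, the minimum distance appears in \cite{BS} as
\[
(q^{m-2t}-1)q^{m+2t-4}n_a(2t-2,m-2)+q^{m-2}N_a(2t-2,m-1).
\]
This agrees with Corollary \ref{cor:first}, since Lemma \ref{lem:border} gives
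\[
N_a(2t-2,m-1)=q^{2t-2}n_a(2t-2,m-2)+q^{m-2}N_a(2t-4,m-2),
\]
where the last term is zero for $t=1$. Also, for $t=1$ the graphs $\mathcal L_s$ and $\mathcal C_s$ give the Schubert unions $S_L$ and $S_R$ of \cite[\S4]{GJPP}. The optimality of one of them, stated there for large $q$, therefore holds for all $q$.
\end{remark}

\begin{remark}
Outside the two ranges in Theorem \ref{thm:main}, the optimal graph can depend on $t$. Take $m=12$ and $s=38$, so that $r=\kappa=28$. Lemma \ref{lem:count} gives
\[
\Col_1(38)-\Lex_1(38)=(q-1)(q^{14}-q^{11}-q^{10}+q^8)>0.
\]
On the other hand, every edge of $\mathcal L_{38}$ meets $\{1,2,3,4\}$, while $\mathcal C_{38}$ has five disjoint edges. Hence $\Lex_4(38)=q^{38}>\Col_4(38)$. In particular, the condition $r<\kappa$ cannot be weakened to $r\le\kappa$.
\end{remark}

\section{Higher Weights of Determinantal Codes and Grassmann Codes}\label{sec:other}

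Let $1\le t\le\ell\le m$. The determinantal code $\widehat C_{\det}(t;\ell,m)$ of \cite{BGH,BG} is associated to the projective variety of $\ell\times m$ matrices of rank at most $t$, and has dimension $\ell m$. For this code a single family of sections is optimal throughout. We put $M_t(u,n):=\sum_{i=0}^t\mu_i(u,n)$.

\begin{theorem}\label{thm:det}
Let $1\le r\le\ell m$ and write $\ell m-r=xm+j$ with $0\le j<m$. Then
\[
d_r\bigl(\widehat C_{\det}(t;\ell,m)\bigr)=\frac{M_t(\ell,m)-M_t(x,m)-(q^j-1)\,q^xM_{t-1}(x,m-1)}{q-1}.
\]
\end{theorem}

\begin{proof}
We must maximize the number of matrices of rank at most $t$ in a space of $\ell\times m$ matrices of dimension $xm+j$. The map $B\mapsto\left[\begin{smallmatrix}0&B\\-B^T&0\end{smallmatrix}\right]$ doubles the rank and identifies the $\ell\times m$ matrices with $E_K\subset\mathbb A_{\ell+m}$, where $K$ is a complete bipartite graph. The space $E_K$ is invariant under the maps induced by all $p_i$, and by those $p_{ii'}$ for which $i$ and $i'$ lie in the same vertex class. Running the proof of Theorem \ref{thm:shift} with these projections only, we find that the maximum is attained by the space of all matrices supported on a Ferrers diagram. After reordering the columns, the $i^{\rm th}$ column is free in its first $\lambda_i$ entries and zero elsewhere, where $0\le\lambda_1\le\dots\le\lambda_m\le\ell$.

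Such diagrams correspond to the words $w$ with $\ell$ letters $D$ and $m$ letters $U$, the $i^{\rm th}$ letter $U$ being preceded by exactly $\lambda_i$ letters $D$. The dimension of the space is $s(w)-\binom m2$. A uniformly random element is built by reading $w$ and appending a zero row for each $D$ and a uniformly random column for each $U$. Let $\nu$ be the current number of rows minus the current rank. The corresponding operators are
\[
(Df)(\nu)=f(\nu+1),\qquad(Uf)(\nu)=q^{-\nu}f(\nu)+(1-q^{-\nu})f(\nu-1),
\]
and the proportion of matrices of rank at most $t$ is $(wf)(0)$, where $f$ is the indicator function of $\{\nu:\nu\ge\ell-t\}$. These operators satisfy (P1)--(P3) with $(\Delta f)(\nu)=q^{-\nu-1}(f(\nu+1)-f(\nu))$. Since $\eta(w)=m-\ell\ge0$, Lemma \ref{lem:normal} shows that the maximum is attained by a word of one of the two forms displayed there. The diagram of such a word consists of full rows and at most one partial row. Hence it has $x$ full rows and $j$ further entries in the next row.

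It remains to count. If that next row is zero, there are $M_t(x,m)$ matrices of rank at most $t$. For each of its $q^j-1$ nonzero values, the first $x$ rows must have rank at most $t-1$ modulo that row, which leaves $q^xM_{t-1}(x,m-1)$ possibilities.
\end{proof}

Finally, let $C(\ell,m)$ be the Grassmann code, associated to $G(\ell,m)\subset\PP(\bigwedge^\ell V)$. Order the $\ell$-subsets of $\{1,\dots,m\}$ componentwise, after listing their elements increasingly. The shifted families are exactly the order ideals. The Grassmannian is the disjoint union of its Schubert cells, and the cell indexed by $S$ is an affine space of dimension $\delta(S):=\sum_{i\in S}i-\binom{\ell+1}2$. A \emph{Schubert union} is the union of the cells indexed by an order ideal. The following statement was conjectured in \cite{HJR}, see also \cite[\S2]{GJPP}.

\begin{theorem}\label{thm:grass}
Let $q$ be any prime power, $1\le\ell<m$ and $1\le r\le\binom m\ell$. Among the sections of $G(\ell,m)$ by linear spaces of codimension $r$, a Schubert union has the largest number of $\Fq$-rational points. Thus
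\[
d_r(C(\ell,m))=\min_G\sum_{S\notin G}q^{\delta(S)},
\]
where $G$ runs over the shifted families of $\ell$-subsets with $\binom m\ell-r$ members.
\end{theorem}

\begin{proof}
Let $X\subset\bigwedge^\ell V$ be the set of decomposable vectors, including $0$. It is invariant under $\GL(V)$, and we claim that it is linearly fibred. Let $\alpha\in\bigwedge^\ell H$ be nonzero and suppose that $\alpha+\beta\wedge e_m=v_1\wedge\dots\wedge v_\ell$ for some $\beta\in\bigwedge^{\ell-1}H$. We may choose $v_1,\dots,v_{\ell-1}\in H$ and write $v_\ell=v+ce_m$ with $v\in H$. Then
\[
\alpha=v_1\wedge\dots\wedge v_{\ell-1}\wedge v\quad\text{and}\quad\beta=c\,v_1\wedge\dots\wedge v_{\ell-1}.
\]
So $\alpha$ is decomposable, and $\beta\in\bigwedge^{\ell-1}W$, where $W$ is the $\ell$-dimensional space determined by $\alpha$. Conversely, since $\dim W=\ell$, every nonzero $\beta\in\bigwedge^{\ell-1}W$ is decomposable and satisfies $\alpha=\beta\wedge v$ for some $v\in W$. Then $\alpha+\beta\wedge e_m=\beta\wedge(v+e_m)\in X$. The set of admissible $\beta$ is therefore empty or equal to $\bigwedge^{\ell-1}W$, which proves the claim.

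By Theorem \ref{thm:shift}, an optimal section is cut out by $\PP(E_G)$ for a shifted family $G$. A point of the cell indexed by $S$ has a nonzero Pl\"ucker coordinate at $S$, and all its other nonzero coordinates are at sets smaller than $S$. It therefore lies in $\PP(E_G)$ if and only if $S\in G$. So the section is the Schubert union indexed by $G$, and its complement has $\sum_{S\notin G}q^{\delta(S)}$ rational points.
\end{proof}

\end{document}
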